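\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\title{Equations of Least Degree and Nonnegative Tensor Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_r$ be the set of sums of at most $r$ nonnegative rank-one tensors.
Qi, Comon, and Lim proved that if $r$ is below the complex generic rank, then a
general element of $D_r$ has real and complex rank $r$, and that it has a unique
nonnegative rank-$r$ decomposition whenever the real tensor space is
$r$-identifiable. We give a short, self-contained proof, based on the
observation that an equation of $D_{r-1}$ of least degree is never an equation
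of $D_r$. The proof applies to tensors of every order and includes the case
where $r$ equals the generic rank, beyond which the statement is false.
\end{abstract}

\keywords{nonnegative tensors, nonnegative tensor rank, generic rank,
identifiability, semialgebraic sets}
\subjclass[2020]{14P10, 15A69}

\maketitle

\section{Introduction}

Sums of nonnegative rank-one tensors model mixtures of independent random
variables in statistics \cite{DSS} and mixtures of substances in chemometrics
\cite{LC}. To interpret such a sum, one wants to know that it cannot be
shortened and that its terms are determined by their total. Much of what is known
about these two questions concerns real or complex tensors. The first main result
of Qi, Comon, and Lim \cite[Theorem~5.7]{QCL} carries that knowledge over to the
nonnegative case: if $r$ is less than the complex generic rank, then a general
$3$-tensor of nonnegative rank at most $r$ has real and complex rank $r$, and it
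has a unique nonnegative rank-$r$ decomposition provided that the real tensor
space is $r$-identifiable. The purpose of this article is to give a simpler proof
of this theorem (cf.\ Theorem~\ref{thm:main}). The other results of \cite{QCL},
on typical ranks, direct sums, and approximations, are not discussed.

The proof in \cite{QCL} has two stages. It passes from nonnegative to real rank
by a version of Sard's theorem and an induction on the ranks of Jacobians. It
then passes from real to complex rank by elimination theory, the existence of
real smooth points on secant varieties, and a result of {\AA}dlandsvik \cite{Adl}
on their singular loci. The later account of the passage between $\RR$ and $\CC$
in \cite[Section~3]{COV} builds on this and uses Nash stratifications and
Terracini's lemma. We need none of these tools. We take a nonzero polynomial of
least degree that vanishes on the nonnegative tensors of nonnegative rank less
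than $r$, and we differentiate it once. This shows that it does not vanish
identically in nonnegative rank $r$, and wherever it is nonzero it certifies all
three ranks at once.

The two ideas involved are known, and our contribution is only to combine them
into a direct proof. Lemma~\ref{lem:same} is the Zariski density of a mixture
model in the corresponding secant variety, a standard fact in algebraic
statistics; see \cite[Section~4.1]{DSS} and, for matrices,
\cite[Proposition~5.1]{HRS}. The same principle is applied to typical
nonnegative ranks in \cite{SMS}. Lemma~\ref{lem:least} is a form of the classical
fact, going back to Palatini, that secant varieties grow strictly until they fill
the ambient space \cite{Adl,Zak}. Its proof borrows the idea of
\emph{prolongation}: the derivatives of an equation of one secant variety are
equations of the preceding one \cite[Section~3]{LM}, \cite{SS}. One could shorten
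the argument of \cite{QCL} by quoting density and strict growth and then
comparing real and complex dimensions. Working with a single polynomial removes
the comparison, and proves strict growth in a few lines with no induction on $r$.

Section~\ref{sec:dim} recalls the definition of dimension, on which the word
`general' depends. The whole proof is in Section~\ref{sec:ranks}.
Section~\ref{sec:cons} records some by-products.

We first fix our terminology. Let $d\ge 2$ and $n_1,\dots,n_d\ge 1$ be integers.
All tensors have format $n_1\times\dots\times n_d$. We write $x_\alpha$ for the
coordinate with multi-index $\alpha=(i_1,\dots,i_d)$ and
$E_\alpha=e_{i_1}\otimes\dots\otimes e_{i_d}$ for the corresponding basis tensor.
The \emph{complex}, \emph{real}, or \emph{nonnegative rank} of $A$ is the least
$r$ for which
\begin{equation}\label{eq:decomp}
A=\sum_{i=1}^r u_i^{(1)}\otimes\dots\otimes u_i^{(d)}
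\end{equation}
with vectors $u_i^{(j)}$ having entries in $\CC$, $\RR$, or $\RR_+=[0,\infty)$
respectively. For a nonnegative tensor $A$ we thus have
\begin{equation}\label{eq:ineq}
\rank_\CC(A)\le\rank_\RR(A)\le\rank_+(A).
\end{equation}
A shortest expression \eqref{eq:decomp} is a \emph{rank-$r$ decomposition}. It is
\emph{unique} if its summands are determined by $A$ up to order. The
\emph{complex generic rank} $r_g$ is the rank taken on a nonempty Zariski open
set of complex tensors. In other words, there is a nonzero complex polynomial $q$
such that
\begin{equation}\label{eq:generic}
q(A)\ne 0\quad\Longrightarrow\quad \rank_\CC(A)=r_g.
\end{equation}
Finally, we put
\[
D_r\coloneqq\{A\in\RR_+^{n_1\times\dots\times n_d}:\rank_+(A)\le r\},\qquad
R_r\coloneqq\{A\in\RR^{n_1\times\dots\times n_d}:\rank_\RR(A)=r\}.
\]
The real tensor space is \emph{$r$-identifiable} if a general element of $R_r$
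has a unique real rank-$r$ decomposition.

\section{Semialgebraic dimension}\label{sec:dim}

A set of real tensors is \emph{semialgebraic} if it is a finite Boolean
combination of sets defined by polynomial inequalities. Both $D_r$ and $R_r$ are
semialgebraic, because polynomial images of semialgebraic sets are semialgebraic
(the Tarski--Seidenberg theorem \cite[Section~2.2]{BCR}). As in \cite{QCL}, a
property holds for a \emph{general} element of a semialgebraic set $S$ if it
holds outside a semialgebraic subset $C\subseteq S$ with $\dim C<\dim S$.

Let $I(S)$ be the ideal of real polynomials in the $x_\alpha$ that vanish on $S$.
By definition \cite[Section~2.8]{BCR}, $\dim S$ is the greatest length $\ell$ of
a chain of prime ideals
\[
I(S)\subseteq\mathfrak p_0\subsetneq\mathfrak p_1\subsetneq\dots
\subsetneq\mathfrak p_\ell ,
\]
with $\dim\varnothing=-1$. It is shown there that this is finite and agrees with
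the geometric notion, the largest dimension of a cell in $S$. We use two
immediate consequences of the definition.
\begin{enumerate}[\upshape (a)]
\item If $I(S)\subseteq I(S')$, then $\dim S'\le\dim S$, since a chain for $S'$
is a chain for $S$.
\item If $I(S)$ is prime and $h\notin I(S)$ is a real polynomial, then $h(A)\ne0$
for a general $A\in S$. Indeed, every ideal in a chain for $S\cap\{h=0\}$
contains both $I(S)$ and $h$, so placing $I(S)$ in front gives a longer chain
for $S$.
\end{enumerate}

\section{General equality of ranks and uniqueness}\label{sec:ranks}

The inequalities \eqref{eq:ineq} can be strict. For example, the nonnegative
tensor $\frac12(e_1+e_2)^{\otimes3}+\frac12(e_1-e_2)^{\otimes3}$ has real rank
$2$ and nonnegative rank $4$ \cite[Sections~5 and~6]{QCL}. We will confine such
tensors to the zero set of one polynomial. The first step is to note that
equations do not distinguish between the three kinds of rank.

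For $k\ge0$, let $\Sigma_k$ be the polynomial map that sends the entries of the
vectors $u_i^{(j)}$ to $\sum_{i=1}^k u_i^{(1)}\otimes\dots\otimes u_i^{(d)}$,
with $\Sigma_0=0$.

\begin{lemma}\label{lem:same}
A real polynomial $p$ lies in $I(D_k)$ if and only if $p\circ\Sigma_k$ is the
zero polynomial. Consequently $I(D_k)$ is prime, and its elements vanish on all
complex tensors of rank at most $k$.
\end{lemma}

\begin{proof}
The set $D_k$ is the image of the nonnegative orthant under $\Sigma_k$, and a
polynomial that vanishes on this orthant is zero. This gives the equivalence.
Thus $I(D_k)$ is the kernel of the homomorphism $p\mapsto p\circ\Sigma_k$ into an
integral domain, and so is prime. Evaluating $p\circ\Sigma_k=0$ at complex
vectors gives the last claim.
\end{proof}

\begin{lemma}\label{lem:least}
Let $1\le r\le r_g$. Then $I(D_{r-1})\ne0$, and if $f$ is a nonzero element of
$I(D_{r-1})$ of least degree, then $f\notin I(D_r)$.
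\end{lemma}

\begin{proof}
Since $r-1<r_g$, the polynomial $q$ in \eqref{eq:generic} vanishes on $D_{r-1}$.
So do its real and imaginary parts, and one of them is nonzero. Hence
$I(D_{r-1})\neq0$.

As $f\neq0$ and $f(0)=0$, some derivative $\partial f/\partial x_\alpha$ is a
nonzero polynomial. Its degree is less than that of $f$, so it is nonzero at some
$B\in D_{r-1}$. Then $t\mapsto f(B+tE_\alpha)$ is a nonconstant polynomial, and
so $f(B+tE_\alpha)\ne0$ for some $t>0$. But $B+tE_\alpha\in D_r$.
\end{proof}

The case $d=3$, $r<r_g$ of the following is \cite[Theorem~5.7]{QCL}. We omit the
trivial case $r=0$.

\begin{theorem}\label{thm:main}
Let $1\le r\le r_g$.
\begin{enumerate}[\upshape (i)]
\item A general $A\in D_r$ satisfies
$\rank_\CC(A)=\rank_\RR(A)=\rank_+(A)=r$.
\item If the real tensor space is $r$-identifiable, then a general $A\in D_r$
has, in addition, a unique nonnegative rank-$r$ decomposition.
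\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $f\in I(D_{r-1})\setminus I(D_r)$ from Lemma~\ref{lem:least}. Since
$I(D_r)$ is prime, (b) shows that $f(A)\ne0$ for a general $A\in D_r$. By
Lemma~\ref{lem:same}, $f$ vanishes on all complex tensors of rank less than $r$.
So every $A\in D_r$ with $f(A)\neq0$ satisfies
\[
r\le\rank_\CC(A)\le\rank_\RR(A)\le\rank_+(A)\le r.
\]

(ii) By hypothesis, there is a semialgebraic set $C\subseteq R_r$ with
$\dim C<\dim R_r$ such that every element of $R_r\setminus C$ has a unique real
rank-$r$ decomposition. Lemma~\ref{lem:same} gives $I(D_r)\subseteq I(R_r)$, so
$\dim C<\dim R_r\le\dim D_r$ by (a). By (a) again, there is some
$g\in I(C)\setminus I(D_r)$. Since $I(D_r)$ is prime, $fg\notin I(D_r)$, and (b)
shows that $f(A)g(A)\ne0$ for a general $A\in D_r$. Such an $A$ has all three
ranks equal to $r$ by the proof of (i), and it does not lie in $C$. It therefore
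has only one real rank-$r$ decomposition. Its nonnegative rank-$r$ decompositions
are real rank-$r$ decompositions, so they all coincide with this one.
\end{proof}

To illustrate, let $d=3$, $n_1,n_2,n_3\ge2$, and $r=2$. No nonzero polynomial of
degree at most one vanishes on $D_1$, so we may take
$f=x_{111}x_{222}-x_{112}x_{221}$. The derivative
$\partial f/\partial x_{222}=x_{111}$ is nonzero at $B=E_{111}$, and indeed
$f(E_{111}+tE_{222})=t$. In general we never need to know $f$ explicitly.

\section{Further consequences}\label{sec:cons}

The range of $r$ in Theorem~\ref{thm:main} cannot be enlarged. If $r>r_g$, then
by Lemma~\ref{lem:same} every element of $I(D_r)$ vanishes on the nonempty
Zariski open set $\{q\ne0\}$, so $I(D_r)=0$. Applying (b) to a nonzero real or
imaginary part of $q$, we see that a general $A\in D_r$ has complex rank $r_g<r$.

In the rest of this section $1\le r\le r_g$, and $f$ is as in
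Lemma~\ref{lem:least}. Since $f$ is continuous, it also vanishes on limits of
complex tensors of rank less than $r$. Hence a general $A\in D_r$ has complex
border rank $r$ as well. Having an equation for the exceptional set also gives
the following.

\begin{corollary}
Under their respective hypotheses, the conclusions of Theorem~\ref{thm:main} hold
on a subset of $D_r$ that is open and dense in $D_r$ for the Euclidean topology.
They hold with probability one for the tensor \eqref{eq:decomp} if the
nonnegative vectors $u_i^{(j)}$ are drawn from a distribution with a joint
density.
\end{corollary}

\begin{proof}
They hold wherever $h\neq0$, with $h=f$ in (i) and $h=fg$ in (ii). By
Lemma~\ref{lem:same}, $h\circ\Sigma_r$ is a nonzero polynomial. Its zero set has
Lebesgue measure zero, so the complement is dense in the orthant, and the image
of this complement under $\Sigma_r$ is dense in $D_r$.
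\end{proof}

The hypothesis of Theorem~\ref{thm:main}(ii) is often verified over $\CC$. The
complex tensor space is \emph{$r$-identifiable} if there is a complex polynomial
$p$ with $p\circ\Sigma_r\ne0$ such that every tensor $A$ of complex rank $r$ with
$p(A)\ne0$ has a unique complex rank-$r$ decomposition. The same argument
recovers the transfer result \cite[Theorem~5.12]{QCL}.

\begin{corollary}
If the complex tensor space is $r$-identifiable, then a general element of $D_r$,
and likewise of $R_r$, has complex rank $r$ and a unique complex rank-$r$
decomposition. In particular, the real tensor space is $r$-identifiable.
\end{corollary}

\begin{proof}
We first check that $I(R_r)=I(D_r)$. One inclusion is in Lemma~\ref{lem:same}.
Conversely, if $h\in I(R_r)$, then $fh$ vanishes on $D_r$, because every
$A\in D_r$ with $f(A)\ne0$ lies in $R_r$. So $h\in I(D_r)$ by primality.

Since $\Sigma_r$ has real coefficients, the real or the imaginary part $g$ of $p$
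satisfies $g\circ\Sigma_r\ne0$. Thus $fg\notin I(D_r)=I(R_r)$, and by (b) a
general element $A$ of either set has $f(A)\ne0$ and $p(A)\ne0$. The first
condition gives $\rank_\CC(A)=r$, and the second then gives uniqueness.
\end{proof}

These statements all concern general tensors. For criteria that certify the
minimality and uniqueness of a specific nonnegative decomposition, see \cite{WY}.

\end{document}
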